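# An elementary proof that there are no exceptional r-fat polynomials for r > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoli, Micheli, Zini and Zullo proved that a linearized polynomial cannot remain $r$-fat, with $r>0$, over infinitely many extensions of a finite field. We prove this, with an explicit lower bound for $r$, using only linear algebra, power sums and Bézout's inequality.

## 1. The theorem

Let $K=\mathbb F_Q$, where $Q=q^n$ is a power of the prime $p$. Fix $t\ge0$ and
$$f(X)=\sum_{j=0}^k a_jX^{q^j}\in K[X],\qquad a_k\neq0,\qquad d=\max\{k,t\}.$$
We exclude the degenerate case in which $f$ is a scalar multiple of $X^{q^t}$, where the associated linear set is a single point.

The *weight* $w(m)$ of $m\in K$ is the $\mathbb F_q$-dimension of the kernel of $f(X)-mX^{q^t}$ on $K$. Thus $w(m)\le d$. The polynomial $f$ is *$r$-fat of index $t$* if exactly $r$ elements $m$ have $w(m)\ge2$. It is *exceptional* $r$-fat if this also holds, with the same $r$, over infinitely many finite extensions of $K$.

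**Theorem 1.** *If $f$ is $r$-fat of index $t$ and $r>0$, then*
$$r>q^{\,n-4d-2}-5q^d.$$
*Consequently, there are no exceptional $r$-fat polynomials with $r>0$.*

The consequence follows because extending $K$ increases $n$ and leaves $q$ and $d$ fixed.

### Previous results

The non-existence statement is the main theorem of Bartoli, Micheli, Zini and Zullo [2, Theorem 3.8]. I know of no other proof; later work such as [8] cites theirs. After normalization, their proof has two branches.

* For $t=0$, they apply the Hasse–Weil bound to an absolutely irreducible component of a curve. Its existence is a theorem of Bartoli and Zhou [4], proved by estimating intersection multiplicities at singular points. Together with [3], this also gives a bound on $r$ for certain $f$ with $t>0$ [2, Corollary 3.4].
* For general $t>0$, following Ferraguti and Micheli [7], they use a Galois closure, Castelnuovo's inequality and the effective Chebotarev theorem. This gives [2, Corollary 3.6]
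$$r>\frac{Q+1}{q^{d^2}}-\frac{2(d-1)q^{d^2}}{q^d-1}\sqrt Q-1.\tag{1}$$

### What is new

Our proof treats all indices at once. It uses neither the Hasse–Weil bound nor any of the other results just listed. It has two steps.

1. One element of weight at least 2 gives a smooth rational point on an explicit plane curve (Lemma 2).
2. One smooth rational point forces many rational points, by a Chevalley–Warning argument (Lemma 3).

**Sections 2–4 contain the whole proof.** The bound in Theorem 1 is positive for $n\ge5d+5$, whereas (1) is positive only if $n>4d^2-2d$.

Two supplements, not needed for Theorem 1, deal with the finer estimates in [2]. Section 5 replaces Lemma 3 by the Hasse–Weil bound. This extends the bound of [2, Corollary 3.4] to all $f$ and $t$, and improves (1) for every $d$. The appendix recovers the estimate for individual weights.

The curve we use is that of [4] in different coordinates. The principle in step 2 is a classical consequence of Weil's theorem; what I believe to be new is its short direct proof. That proof combines the power sums of Chevalley and Warning [6] with the Cartier operator. Its auxiliary polynomial is in the spirit of Stepanov and Bombieri [5].

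## 2. A smooth point

Subtracting $a_tX^{q^t}$ from $f$ only translates $m$, so we may assume $a_t=0$. Let $v$ be the least index with $a_v\ne0$. Taking $X^{q^{\min(v,t)}}$ as a new variable preserves the weights. Neither step increases $d$. We may therefore assume that $f$ is *normalized*:
$$a_t=0,\qquad\text{and exactly one of }v,t\text{ is }0.$$

Define
$$F(X,Z)=\sum_{j=v}^k a_j\,\bigl(Z^{q^j}-Z^{q^t}\bigr)\,X^{q^{j-v}-1}.$$
Then $\deg F<2q^d$, and
$$x^{q^v}F(x^{q^v},z)=f(zx)-z^{q^t}f(x).\tag{2}$$
For $x\in K^*$ and $z\in K$, the right side vanishes exactly when $x$ and $zx$ lie in the kernel of the same $f(X)-mX^{q^t}$. Also, $x\mapsto x^{q^v}$ permutes $K^*$. So the number $S$ of zeros of $F$ in $K^*\times(K\setminus\mathbb F_q)$ counts the ordered $\mathbb F_q$-independent pairs lying in a common kernel:
$$S=\sum_{m\in K}(q^{w(m)}-1)(q^{w(m)}-q)\le r\,q^{2d}.\tag{3}$$

A zero of a polynomial is *smooth* if some partial derivative is nonzero there.

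**Lemma 2.** *If $r>0$, then $F$ has a smooth zero in $K\times(K\setminus\mathbb F_q)$.*

*Proof.* By (3), $F$ has a zero $(x_0,z_0)$ in this set. Put $b(Z)=a_v(Z^{q^v}-Z^{q^t})$. From the definition of $F$,
$$F+XF_X=\partial_X(XF)=b(Z)=F(0,Z).$$
If $b(z_0)\ne0$, then $F_X(x_0,z_0)\neq0$. If $b(z_0)=0$, then $(0,z_0)$ is a zero of $F$, and $F_Z(0,z_0)=b'(z_0)=\pm a_v\ne0$. ∎

## 3. One smooth point gives many points

**Lemma 3.** *Let $G\in K[X,Y]$ be irreducible over $K$, of degree $D$, with a smooth zero in $K^2$. Let $s>(D-1)^2$ be a power of $p$. Then $G$ has more than $Q/s-D^3/2$ zeros in $K^2$.*

*Proof.* Translating and, if necessary, exchanging the variables, assume $G(0,0)=0\ne G_Y(0,0)$.

The ring $K[X,Y]$ is a free module over $R=K[X^s,Y^s]$, with basis $X^aY^b$ for $0\le a,b<s$. Let $\Lambda:K[X,Y]\to R$ be the coordinate of $(XY)^{s-1}$. Thus $\Lambda$ is $R$-linear, and it records the terms whose two exponents are both $\equiv-1\pmod s$. Let $V$ be the space of polynomials of degree at most $D-2$. Its dimension is $\ell=D(D-1)/2$.

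**Step 1.** *There is a polynomial $g$ such that*
$$g(0,0)\ne0,\qquad \deg g<s+\ell(D-1)s,\qquad \Lambda(ugG^{s-1})=0\quad\text{for all }u\in V.\tag{4}$$

Solving $G=0$ for $Y$ as a power series in $X$, write
$$G=(Y-\varphi)U,\qquad \varphi\in XK[[X]],\quad U\in K[[X]][Y],\quad U(0,0)\ne0.$$
A nonzero $u\in V$ is coprime to $G$. By Bézout's inequality, $u(X,\varphi)$ therefore has order at most $D(D-2)<s-1$ at $X=0$. By Gaussian elimination, $V$ has a basis $u_1,\dots,u_\ell$ for which these orders are distinct, say $e_1<\dots<e_\ell$. Put
$$\mu_0=1,\qquad \mu_j=X^{s-1-e_j}\ \ (1\le j\le\ell),\qquad c_{ij}=\Lambda(u_i\mu_jG^{s-1})\in R,$$
and define
$$g=\det\begin{pmatrix}\mu_0&\mu_1&\cdots&\mu_\ell\\ c_{10}&c_{11}&\cdots&c_{1\ell}\\ \vdots&\vdots&&\vdots\\ c_{\ell0}&c_{\ell1}&\cdots&c_{\ell\ell}\end{pmatrix}.$$
By $R$-linearity, $\Lambda(u_igG^{s-1})$ is a determinant with two equal rows, so it is zero. The degree bound holds because $\deg\mu_j<s$ and
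$$\deg c_{ij}\le (D-2)+(D+1)(s-1)-2(s-1)<(D-1)s.$$

It remains to evaluate $g$ at the origin. Modulo $(X^s,Y^s)$ we have $(Y-\varphi)^s=Y^s-\varphi^s\equiv0$. Hence
$$u_iG^{s-1}\equiv\psi_i(X)\,(Y-\varphi)^{s-1},\qquad \psi_i=u_i(X,\varphi)\,U(X,\varphi)^{s-1},$$
and $\psi_i$ has order $e_i$. Now $c_{ij}(0,0)$ is the coefficient of $(XY)^{s-1}$ in $u_i\mu_jG^{s-1}$. For $j\ge1$, this is the coefficient of $X^{e_j}$ in $\psi_i$. So the matrix $(c_{ij}(0,0))_{i,j\ge1}$ is triangular with nonzero diagonal. Its determinant is $g(0,0)$, since $\mu_1,\dots,\mu_\ell$ vanish at the origin. This proves (4).

**Step 2.** Suppose that $G$ has $M\le Q/s-D^3/2$ zeros in $K^2$. Since $M\ge1$, we have $s<Q$, so $s\mid Q$. Choose a product $E$ of $M-1$ linear polynomials that is nonzero at the origin and vanishes at the other zeros. Put $H=gE^s$. Then
$$\deg H\le s\bigl(M+\ell(D-1)\bigr)-1<Q-1,$$
and
$$\sum_{P\in K^2}H(P)\bigl(1-G(P)^{Q-1}\bigr)=H(0,0)\ne0.\tag{5}$$

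A monomial sums to zero over $K^2$ unless it is $X^{a(Q-1)}Y^{b(Q-1)}$ with $a,b\ge1$. By the degree bound, no such monomial occurs in $H$, and one can occur in $HG^{Q-1}$ only if $a+b\le D$.

In that case $u=X^{a-1}Y^{b-1}$ lies in $V$. The coefficient in question equals that of $X^{aQ-1}Y^{bQ-1}$ in $uHG^{Q-1}$. Both exponents are $\equiv-1\pmod s$, so it is a coefficient of
$$\Lambda(uHG^{Q-1})=E^sG^{Q-s}\,\Lambda(ugG^{s-1})=0.$$
Here we used $E^sG^{Q-s}\in R$. Thus the sum in (5) is zero, a contradiction. ∎

## 4. Proof of Theorem 1

Since $r>0$, we have $d\ge2$. Let $G$ be a $K$-irreducible factor of $F$ vanishing at the point given by Lemma 2. By the product rule, this point is a smooth zero of $G$. As $D=\deg G<2q^d$, Lemma 3 applies with $s=q^{2d+2}$.

The polynomial $G$ is not divisible by $X$, because $F(0,Z)\ne0$. It is not divisible by $Z-\alpha$ for $\alpha\in\mathbb F_q$, because it is irreducible and has a zero with $Z\notin\mathbb F_q$. So at most $(q+1)D$ of its zeros lie on these $q+1$ lines. By (3),
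$$r\,q^{2d}\ge S>q^{\,n-2d-2}-4q^{3d}-2(q+1)q^d\ge q^{\,n-2d-2}-5q^{3d}.$$
Dividing by $q^{2d}$ completes the proof. ∎

## 5. Supplement: sharper constants

In this section and the appendix we use the Hasse–Weil bound in the following form [1]. *An absolutely irreducible projective curve over $K$ of arithmetic genus $\pi$ has at least $Q+1-2\pi\sqrt Q$ rational points.* For a plane curve of degree $\delta$, one has $2\pi=(\delta-1)(\delta-2)$.

**Theorem 4.** *Let $f$ be normalized and $r$-fat, with $r>0$ and maximum weight $W$. Put $\delta=q^k+q^t-q-1$ and $h=w(0)$. Put $\kappa=\delta$ if $t>0$, and $\kappa=\delta+(q+1)(q^h-1)$ if $t=0$. Then*
$$r\,(q^W-1)(q^W-q)\ \ge\ S\ \ge\ Q-(\delta-1)(\delta-2)\sqrt Q-\kappa.\tag{6}$$
*Consequently, whenever $r>0$, and whether or not $f$ is normalized,*
$$r>\frac{Q+1}{q^{2d}}-4\sqrt Q-1.\tag{7}$$

*Proof.* Over $\overline K$, exactly one component of $F=0$ passes through the smooth rational point of Lemma 2. This component is therefore stable under the $Q$-Frobenius. As in Section 4, it is neither $X=0$ nor $Z=\alpha$ with $\alpha\in\mathbb F_q$.

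The map $(x,y)\mapsto(x^{q^v},y/x)$ is a Zariski homeomorphism of $\overline K^*\times\overline K$ that commutes with Frobenius. Pull the component back and take its closure. By (2), we obtain an absolutely irreducible component $\mathcal X$, defined over $K$, of the curve
$$C(x,y):=f(y)x^{q^t}-f(x)y^{q^t}=0.$$
This curve also contains the $q+1$ lines through the origin defined over $\mathbb F_q$, and $\mathcal X$ is none of them. Hence $\deg\mathcal X\le\delta$.

Every affine $K$-point of $\mathcal X$ off these lines is counted by $S$. At most $\delta$ points of $\mathcal X$ lie at infinity. An affine point of $\mathcal X$ on one of the lines is singular on $C=0$.

* If $t>0$, the gradient of $C$ is $a_0(-y^{q^t},x^{q^t})$, so the origin is the only possibility.
* If $t=0$, the gradient is $(f(y),-f(x))$, which allows at most $1+(q+1)(q^h-1)$ rational points.

The Hasse–Weil bound and (3) now give (6).

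For (7), put $B=(q^d-1)(q^d-q)<q^{2d}$, so that $rB\ge S$. We have $k\ne t$ and $d\ge2$, and $h\le d-1$ when $t=0$. These give $\delta+1\le2(q^d-q)$ and $\kappa+1\le3(q^d-q)$. Thus $(\delta-1)(\delta-2)\le4B$ and $\kappa+1\le B$, and (7) follows. It extends to all $f$ because normalization does not increase $d$. ∎

Since $d\ge2$, inequality (7) implies (1). For $t>0$, inequality (6) is the bound of [2, Corollary 3.4], now without restrictions on $k$, $t$ or the shape of $f$. For $t=0$, the constant term printed there has a sign slip. The count displayed in the proof of [2, Theorem 3.3] gives the constant $\delta+(q-1)(q^h-1)+2(q^{k-v}-1)$, which is at least our $\kappa$.

## Appendix: individual weights

In [2], inequality (1) is deduced from the same bound for every nonzero $N_i=\#\{m:w(m)=i\}$ [2, Theorem 3.5]. Our proof bypasses this statement. For completeness we recover it by the classical twisting argument behind Chebotarev's theorem.

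**Proposition 5.** *Let $f$ be normalized, with $t\ge1$ and $d\ge2$. Put $\gamma=|\mathrm{GL}_d(\mathbb F_q)|$ and $\varepsilon=q^{d^2-d}$. If $i\ge1$ and $N_i>0$, then*
$$N_i\ge (Q+1)/\gamma-2\varepsilon(\sqrt Q+1)-2.$$

*Proof.* We may assume $Q>\gamma$. Let $w(m_0)=i$, and let $\Omega$ be the splitting field of $f(X)-TX^{q^t}$ over $\overline K((T-m_0))$. The roots at $T=m_0$ are simple and lift uniquely to power series. The coefficientwise $Q$-Frobenius fixes exactly $q^i$ of these lifts.

We claim that some extension $\sigma$ of this Frobenius to $\Omega$ fixes no other root. Other roots exist only if $t>k$ and $m_0=0$. There are then $q^t-q^k$ of them, each of valuation $-1/(q^t-q^k)$, so they are conjugate. Hence the extensions of Frobenius fix one of them on average. The number fixed is always a multiple of $q^i>1$, so it is sometimes $0$.

Let $\mathbf x$ be a column whose entries are an $\mathbb F_q$-basis of the roots. Write $\sigma\mathbf x=A\mathbf x$ with $A\in\mathrm{GL}_d(\mathbb F_q)$, so that $\dim\ker(A-1)=i$. Let $(Q)$ denote the entrywise $Q$-th power. By Galois descent, the rows $\lambda\in\overline K^d$ with $\lambda^{(Q)}A=\lambda$ form a $d$-dimensional $K$-space spanning $\overline K^d$. Fewer than $Q$ proper subspaces cannot cover this space. We can therefore choose such a $\lambda$ for which $\lambda\mathbf x$ is a simple root of
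$$\Theta(T,Y)=\prod_{J\in\mathrm{GL}_d(\mathbb F_q)}(Y-\lambda J\mathbf x)\in\overline K(T)[Y].$$

The entries of $\mathbf x$ have poles only over $T=\infty$ (if $t<k$) or $T=0$ (if $t>k$), of order at most $1/|q^k-q^t|$. So $\Theta$ is a polynomial in $T$ or in $1/T$, of degree at most $\gamma/|q^k-q^t|\le\varepsilon$.

Since $\sigma$ fixes $\lambda\mathbf x$, its minimal polynomial over $\overline K(T)$ has coefficients in $K(T)$. It defines an absolutely irreducible curve over $K$ in $\mathbb P^1\times\mathbb P^1$, of bidegree at most $(\varepsilon,\gamma)$ and hence of arithmetic genus at most $\varepsilon\gamma$. This curve has at least $Q+1-2\varepsilon\gamma\sqrt Q$ rational points. At most $2\gamma$ of them have $T\in\{0,\infty\}$. By Bézout, at most $2\varepsilon\gamma$ others have $\Theta_Y=0$.

At any remaining point $(m,y)$, we have $y=\lambda\mathbf z$ for a unique basis $\mathbf z$ of the roots of $f(X)-mX^{q^t}$ in $\overline K$. Since $y=y^Q=\lambda A^{-1}\mathbf z^{(Q)}$, uniqueness gives $\mathbf z^{(Q)}=A\mathbf z$. Thus $w(m)=i$. Each $m$ arises at most $\gamma$ times. ∎

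We have $1/\gamma\ge(1+1/q)q^{-d^2}$, and the right side of (1) is positive only if $\sqrt Q>2\varepsilon q^{d^2}$. Proposition 5 therefore implies [2, Theorem 3.5]. The omitted case $d=1$ is immediate, since then $N_1=(Q-1)/(q-1)$.
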